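\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\di}{div}

\begin{document}

\title{On Born--Infeld forms of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider closed $k$-forms $F$ whose flux $F/\sqrt{1-|F|^2}$ is coclosed. On a closed Riemannian $n$-manifold we prove a Hodge theorem in all degrees: each cohomology class of supremum norm less than one contains exactly one such form with integrable flux, and this flux lies in $L^p$ for some $p>1$. For $2\le k\le n-3$ the statement is false for classical solutions, even for classes of arbitrarily small norm. We also describe all minimizers of the dual, minimal surface type energy in a cohomology class. Finally, we settle the Bernstein problem for the system: all entire solutions on $\R^n$ are constant if and only if $k=1$, or $k=n-1$ and $n\le 7$.
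\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the main results}
Let $M$ be a smooth, closed, connected and oriented Riemannian manifold of dimension $n\ge2$, and let $1\le k\le n-1$. For a given de Rham class $a\in H^k(M;\R)$, we look for a $k$-form $F$ (the field) and a $k$-form $D$ (the flux) such that $[F]=a$ and
\begin{equation}\label{BI}
dF=0,\qquad \delta D=0,\qquad D=\frac{F}{\sqrt{1-|F|^2}}.
\end{equation}
If we put $j:=n-k$ and write $D=*\omega$, then \eqref{BI} becomes the system
\begin{equation}\label{MS}
d\omega=0,\qquad \delta\Big(\frac{\omega}{\sqrt{1+|\omega|^2}}\Big)=0
\end{equation}
for a $j$-form $\omega$. Locally, $k=1$ gives the maximal surface equation and $k=n-1$ the minimal surface equation. The intermediate degrees give genuine systems. Our principal result says that \emph{in every degree, the problem is uniquely solvable as soon as $a$ has a representative of length everywhere less than one, but the solution need not be classical.}

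We first fix the notation. The length $|\cdot|$ and the product $\langle\cdot,\cdot\rangle$ are the Euclidean ones, for which the increasing products of an orthonormal coframe are orthonormal. The operators $d$ and $\delta$ act in the sense of distributions, and integrals without an indicated domain are taken over $M$. We set
\[
\|a\|:=\inf\{\|F\|_{L^\infty}:\ dF=0,\ [F]=a\}.
\]

\begin{df}
A measurable $k$-form $F$ is a weak solution of \eqref{BI} if $|F|<1$ a.e., $D\in L^1$, $dF=0$ and $\delta D=0$. The corresponding $\omega\in L^1$ is then called a weak solution of \eqref{MS}. A solution is classical if $F$ is smooth and $|F|<1$ everywhere.
\end{df}

\begin{thm}\label{T1}
Let $1\le k\le n-1$ and $a\in H^k(M;\R)$.

{\bf (i)} The class $a$ contains at most one weak solution of \eqref{BI}. It contains one if $\|a\|<1$, and none if $\|a\|>1$. A weak solution is the only maximizer of $\int\sqrt{1-|F|^2}$ among the closed forms in $a$ with $|F|\le1$.

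{\bf (ii)} If $\|a\|<1$, then $F\in W^{1,2}$, $\|D\|_{L^1}\le \vol(M)/(1-\|a\|)$, and
\[
D\in L^p\qquad\text{for } 1\le p<1+c\,(1-\|a\|)^2,
\]
where $c>0$ depends only on the Riemannian manifold $M$.
\end{thm}

The use of weak solutions cannot be avoided.

\begin{thm}\label{T2}
Let $2\le k\le n-3$ and $\varepsilon>0$. There are a manifold $M$ as above and a class $a\in H^k(M;\R)$ with $\|a\|<\varepsilon$ whose weak solution $F$ is smooth, satisfies $|F|=1$ on a closed submanifold of dimension $k+1$, and has
\[
D\notin L^p\qquad\text{for } p=\frac{n-k-1}{n-k-2}.
\]
In particular, $a$ contains no classical solution.
\end{thm}

One may prescribe the class of $\omega$ instead of that of $F$. Let $T$ be a $j$-form whose coefficients are finite measures, with Lebesgue decomposition $T=T^{\rm ac}+T^{\rm s}$ and total variation $|T|$. The energy associated with \eqref{MS} is
\[
\A(T):=\int\sqrt{1+|T^{\rm ac}|^2}+|T^{\rm s}|(M).
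\]
Its minimizers may have a singular part. We show that the two parts are separately closed and solve separate problems.

\begin{thm}\label{T3}
Let $1\le j\le n-1$ and $b\in H^j(M;\R)$. Then $\A$ attains its minimum over the closed $T$ with $[T]=b$, and all minimizers have the same absolutely continuous part $\omega$. Moreover:

{\bf (i)} The form $\omega$ is a weak solution of \eqref{MS}.

{\bf (ii)} The minimizers are exactly the sums $\omega+S$, where $S$ is closed and has least total variation in the class $b-[\omega]$. Every such $S$ is a singular measure.

{\bf (iii)} The class $b$ contains a weak solution of \eqref{MS} if and only if $b=[\omega]$. This holds whenever $F:=*\omega/\sqrt{1+|\omega|^2}$ satisfies $\|[F]\|<1$.
\end{thm}

Our last result solves the Bernstein problem for \eqref{BI}, and hence for \eqref{MS}.

\begin{thm}\label{T4}
Let $1\le k\le n-1$. All classical solutions of \eqref{BI} on $\R^n$ have constant coefficients if and only if $k=1$, or $k=n-1$ and $n\le7$. For $2\le k\le n-2$ there is a nonconstant real-analytic solution whose flux grows at most polynomially.
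\end{thm}

The remainder of this section compares these theorems with earlier work and outlines the proofs. Section~\ref{S2} collects auxiliary facts, and Section~\ref{S3} deals with uniqueness. Finite-dimensional approximations are studied in Section~\ref{S4}. Their limit, taken in Section~\ref{S5}, gives Theorem~\ref{T1}(i) and Theorem~\ref{T3}. Theorem~\ref{T1}(ii) is proved in Section~\ref{S6}, Theorem~\ref{T2} in Section~\ref{S7}, and Theorem~\ref{T4} in Section~\ref{S8}. Section~\ref{S9} extends the existence theorem to other relations between $F$ and $D$.

\subsection{Earlier work and what is new}
Nonlinear Hodge theory asks for a closed form $F$ in a given class such that $\rho(|F|)F$ is coclosed. It was founded by Sibner and Sibner \cite{SS70,SS79}, and in higher degrees it rests on Uhlenbeck's regularity theorem \cite{Uh}. For uniformly elliptic densities $\rho$, every class contains a solution. For \eqref{BI} and $a\ne0$, the theory gives classical solutions in the classes $ta$ for $t$ below an unspecified value $t_*$, at which $\sup|F|$ reaches one. Clearly $t_*\|a\|\le1$. Theorem~\ref{T1} continues the branch of solutions up to the optimal threshold $t\|a\|=1$, while Theorem~\ref{T2} shows that $t_*\|a\|$ can be arbitrarily small.

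The closest work on closed manifolds is that of Agress \cite{Ag}. He proved that for $j=1$ every class contains a smooth solution of \eqref{MS}. Together with Lemma~\ref{Luniq} below, this shows that our solutions are classical when $k=n-1$. For $j\ge2$ he found metrics on $S^j\times S^j$ for which large classes contain no smooth solution. In his explicit family the breakdown occurs precisely when $\|[F]\|$ reaches one, so the mechanism in Theorem~\ref{T2} is a different one. Theorem~\ref{T3} describes, on any closed manifold, what takes the place of the missing solution. For $k=1$ one has the scalar theory of spacelike graphs; see \cite{BS,Ba}, and \cite{BIMM,DM} for recent work. We are not aware of an earlier existence theorem for $2\le k\le n-2$ that reaches the threshold on a general manifold.

The equations for forms of arbitrary degree on $\R^n$, and the Bernstein problem for them, go back to Yang \cite{Ya} and Sibner, Sibner and Yang \cite{SSY}. The two scalar cases are classical \cite{Ca70,CY,Si,BDG}. In the other degrees, the results known to us are Liouville theorems under integrability or growth assumptions \cite{SSY,DW}; see also \cite{BF} for planar systems of linear growth. Theorem~\ref{T4} shows that some such assumption is necessary in every intermediate degree.

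To identify a flux that is bounded only in $L^1$, we combine a weighted estimate of derivatives with a cut-off in the size of the flux. This technique is due to Beck, Bul\'{\i}\v{c}ek, M\'alek and S\"uli \cite{BMS,BBMS}, who worked with gradients and symmetric gradients on Euclidean domains; see also \cite{BBG}. As in Bul\'{\i}\v{c}ek, Hru\v{s}ka and M\'alek \cite{BHM}, we derive the weighted estimate for a spectral Galerkin scheme. The proof of Theorem~\ref{T2} uses a variant of the blow-up of Katok and Lewis \cite{KL}, Sullivan's duality argument for foliations \cite{Su}, and the idea of fitting a metric to two closed forms, which goes back to Calabi \cite{Ca69}.

We leave one regularity question open. For $k=n-2\ge2$, we do not know whether the solution given by Theorem~\ref{T1} is always classical.

\subsection{Origin of the system in electrodynamics}
In Born's model \cite{Bo}, with the maximal field strength normalized to one, a static electric field $E$ and its displacement $D$ are related by $D=E/\sqrt{1-|E|^2}$. The source-free equations are then \eqref{BI} with $k=1$. A static magnetic field is a closed $2$-form satisfying \eqref{MS}, and the class $b$ records its magnetic fluxes through closed surfaces. The case $n=4$, $j=2$ is the Euclidean version of Born's model, and higher degrees describe antisymmetric tensor fields with the same Lagrangian. We do not treat the determinant Lagrangian, which contains additional terms when $n\ge4$.

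\subsection{Difficulties and main ideas}
The energy controls $\omega$ only in $L^1$. A sequence of closed approximations may therefore concentrate, and its pointwise limit need not be closed. Put $w=\sqrt{1+|\omega|^2}$ and $Z=\omega/w$. The Weitzenb\"ock formula bounds $\int w|\nabla Z|^2$ by $\int w$, because the curvature term has linear growth. Consequently $w|dZ|$ is integrable. On the other hand, a smooth closed $\omega$ satisfies
\[
d\big(\min(w,L)Z\big)=L\one_{\{w>L\}}\,dZ .
\]
This identity is insensitive to concentrations, so it survives the limit. Its right-hand side tends to zero in $L^1$ as $L\to\infty$, and the pointwise limit is closed after all.

For Theorem~\ref{T2}, note that $\|[F]\|=1$ if $F$ restricts to the volume form of a compact $k$-dimensional submanifold without boundary. We arrange that $|F|=1$ only on a set foliated by noncompact leaves with no transverse invariant measure. Such a set imposes no lower bound on $\|[F]\|$.

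\section{Preliminaries}\label{S2}

In Sections~\ref{S2}--\ref{S6} we work with $j$-forms, $j=n-k$. We write $(\cdot,\cdot)$ for the $L^2$ product and for the pairing of measures with continuous forms. Let $\mathcal H$ be the space of harmonic $j$-forms and $H$ the orthogonal projection onto it, extended to measures. The class of a closed $T$ is that of $HT$. Since $*$ is an isometry that exchanges closed and coclosed forms,
\begin{equation}\label{norm}
\|a\|=\inf\{\|Y\|_{L^\infty}:\ \delta Y=0,\ [*HY]=a\}.
\end{equation}

The Weitzenb\"ock formula reads $\Delta=d\delta+\delta d=\nabla^*\nabla+\mathcal R$, where $\mathcal R$ is a symmetric bundle endomorphism. We fix $K\ge1$ with $|\mathcal R\alpha|\le K|\alpha|$ for all $\alpha$. By density,
\begin{equation}\label{W}
(d\alpha,d\beta)+(\delta\alpha,\delta\beta)=(\nabla\alpha,\nabla\beta)+(\mathcal R\alpha,\beta)\qquad\text{for all }\alpha,\beta\in W^{1,2}.
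\end{equation}

To a form $\omega$ we always associate $w:=\sqrt{1+|\omega|^2}$ and $Z:=\omega/w$, with the same indices as $\omega$. Thus $F=*Z$, and
\begin{equation}\label{alg}
|Z|^2=1-w^{-2},\qquad w=w^{-1}+\langle Z,\omega\rangle .
\end{equation}
The map $\omega\mapsto Z$ is the gradient of a strictly convex function, so it is strictly monotone. For $|Y|\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\sqrt{1-|Y|^2}+\langle Y,\omega\rangle\le w,\qquad\text{with equality if and only if } Y=Z.
\end{equation}

\begin{lemma}\label{Lpair}
Let $Y\in L^\infty$ be coclosed and let $T$ be a closed form with measure coefficients. Then
\[
\Big|(HT,HY)-\int\langle T^{\rm ac},Y\rangle\Big|\le \|Y\|_{L^\infty}\,|T^{\rm s}|(M).
\]
In particular, $(\omega,Y)=(H\omega,HY)$ for every closed $\omega\in L^1$.
\end{lemma}

\begin{proof}
For $t>0$ the form $Y_t:=e^{-Kt}e^{-t\Delta}Y$ is smooth and coclosed, and $Y_t\to Y$ in $L^2$ as $t\to0$. By the Weitzenb\"ock formula, $|Y_t|^2$ is a subsolution of the scalar heat equation. Hence $|Y_t|\le\|Y\|_{L^\infty}$. The Hodge decomposition gives $Y_t=e^{-Kt}HY+\delta\psi_t$ with $\psi_t$ smooth, and therefore
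\[
e^{-Kt}(HT,HY)=(T,Y_t)=\int\langle T^{\rm ac},Y_t\rangle+(T^{\rm s},Y_t).
\]
Let $t\to0$ along a sequence for which $Y_t\to Y$ a.e., and use dominated convergence.
\end{proof}

\section{Proof of uniqueness}\label{S3}

\begin{lemma}\label{Luniq}
Two weak solutions $\omega_1,\omega_2$ of \eqref{MS} coincide if $HZ_1=HZ_2$ or if $H\omega_1=H\omega_2$.
\end{lemma}

\begin{proof}
In both cases Lemma~\ref{Lpair} gives $\int\langle\omega_1-\omega_2,Z_1-Z_2\rangle=0$. Strict monotonicity yields $\omega_1=\omega_2$ a.e.
\end{proof}

Now let $\omega$ be a weak solution, and let $Y$ be coclosed with $|Y|\le1$ and $HY=HZ$. By \eqref{CS}, Lemma~\ref{Lpair} and \eqref{alg},
\[
\int\sqrt{1-|Y|^2}\le\int w-(\omega,Y)=\int w-(\omega,Z)=\int\sqrt{1-|Z|^2},
\]
with equality only for $Y=Z$. Also, every weak solution has $\|[F]\|\le1$. Of Theorem~\ref{T1}(i), only existence remains to be shown.

\section{Galerkin approximations and their properties}\label{S4}

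Let $E_N$ be the span of the exact eigenforms of $\Delta$ of degree $j$ with eigenvalue at most $N$. This is a finite-dimensional space of smooth forms. The spectral projections of $\Delta$ commute with $d$, so every smooth exact $j$-form lies in the $L^2$ closure of $\bigcup_N E_N$.

\subsection{Two schemes}
\emph{Scheme A (prescribed class of the field).} Let $Y$ be coclosed with $\theta:=\|Y\|_{L^\infty}<1$. The functional $\int w-(Y,\omega)$ is at least $(1-\theta)\int w$, and it equals $\vol(M)$ at $\omega=0$. It therefore has a minimizer $\omega_N$ in $\mathcal H+E_N$, with $\int w_N\le\vol(M)/(1-\theta)$. The Euler--Lagrange equation says that $Z_N-Y$ is orthogonal to $\mathcal H+E_N$. As $Y\perp E_N$, we get $Z_N\perp E_N$ and $HZ_N=HY$.

\emph{Scheme B (prescribed class of the flux).} Let $h\in\mathcal H$, and let $\omega_N$ minimize $\int w$ over $h+E_N$. Then $\int w_N\le\int\sqrt{1+|h|^2}$ and $Z_N\perp E_N$.

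In both schemes we have, with $C_0$ independent of $N$,
\begin{equation}\label{G}
\omega_N\in\mathcal H+E_N,\qquad Z_N\perp E_N,\qquad \int w_N\le C_0 .
\end{equation}

\subsection{A weighted estimate and a truncated equation}

\begin{lemma}\label{Lest}
If \eqref{G} holds, then
\begin{equation}\label{est}
\int w_N|\nabla Z_N|^2\le KC_0 ,
\end{equation}
and for every $L>1$,
\begin{equation}\label{truncN}
d\big(\min(w_N,L)Z_N\big)=L\one_{\{w_N>L\}}\,dZ_N .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta\omega_N\in E_N$, we have
\[
0=(Z_N,\Delta\omega_N)=(\nabla Z_N,\nabla\omega_N)+(Z_N,\mathcal R\omega_N).
\]
The last term is at most $KC_0$ in absolute value. From $\omega_N=w_NZ_N$ and \eqref{alg},
\[
\langle\nabla Z_N,\nabla\omega_N\rangle=w_N|\nabla Z_N|^2+\tfrac12\big\langle\nabla w_N,\nabla|Z_N|^2\big\rangle
=w_N|\nabla Z_N|^2+\frac{|\nabla w_N|^2}{w_N^3}.
\]
This proves \eqref{est}. The form $\min(w_N,L)Z_N$ is Lipschitz. It equals the closed form $\omega_N$ on $\{w_N\le L\}$, and $LZ_N$ on $\{w_N>L\}$. Two Lipschitz forms have the same derivative a.e.\ on the set where they agree, and \eqref{truncN} follows.
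\end{proof}

\section{The limit $N\to\infty$}\label{S5}

\subsection{The pointwise limit is a weak solution}

\begin{lemma}\label{Llim}
If \eqref{G} holds, then along a subsequence $\omega_N\to\omega$ a.e.\ and $Z_N\to Z$ in $L^2$, where $\omega$ is a weak solution of \eqref{MS}. Moreover, $Z\in W^{1,2}$,
\begin{equation}\label{estlim}
\int w|\nabla Z|^2<\infty,
\end{equation}
and, for every $L>1$ such that $\{w=L\}$ is a null set,
\begin{equation}\label{trunc}
d\big(\min(w,L)Z\big)=L\one_{\{w>L\}}\,dZ .
\end{equation}
\end{lemma}

We call such levels $L$ \emph{admissible}. Only countably many $L>1$ are excluded.

\begin{proof}
By \eqref{est}, the sequence $Z_N$ is bounded in $W^{1,2}$. A subsequence converges to some $Z$ weakly in $W^{1,2}$, strongly in $L^2$ and a.e. Then $w_N=(1-|Z_N|^2)^{-1/2}$ converges a.e.\ to $w:=(1-|Z|^2)^{-1/2}\in[1,\infty]$, and Fatou's lemma gives $\int w\le C_0$. So $|Z|<1$ a.e., and $\omega_N\to\omega:=wZ\in L^1$ a.e. The form $Z$ is orthogonal to every $E_N$, which means that $\delta Z=0$.

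For fixed $L$, we have $\min(w_N,L)^{1/2}\nabla Z_N\rightharpoonup\min(w,L)^{1/2}\nabla Z$ in $L^2$. Hence $\int\min(w,L)|\nabla Z|^2\le KC_0$, and \eqref{estlim} follows by monotone convergence.

If $L$ is admissible, then $\one_{\{w_N>L\}}\to\one_{\{w>L\}}$ a.e. Since $dZ_N\rightharpoonup dZ$ in $L^2$, we can pass to the limit in \eqref{truncN} and obtain \eqref{trunc}.

It remains to prove that $\omega$ is closed. We have $|dZ|\le\sqrt n\,|\nabla Z|$, so \eqref{estlim} and the Cauchy--Schwarz inequality show that $w|dZ|\in L^1$. Therefore
\[
\big\|L\one_{\{w>L\}}\,dZ\big\|_{L^1}\le\int_{\{w>L\}}w|dZ|\to0\qquad\text{as }L\to\infty .
\]
At the same time $\min(w,L)Z\to\omega$ in $L^1$. Thus \eqref{trunc} implies $d\omega=0$.
\end{proof}

\subsection{Existence in a prescribed class}\label{Sex}
Let $\|a\|<1$. By \eqref{norm} there is a coclosed $Y$ with $[*HY]=a$ and $\|Y\|_{L^\infty}<1$. Apply Lemma~\ref{Llim} to Scheme~A. The relation $HZ_N=HY$ passes to the limit, so $F=*Z$ is a weak solution in $a$. This completes the proof of Theorem~\ref{T1}(i).

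\subsection{The concentrated part: proof of Theorem~\ref{T3}}
Let $h$ be the harmonic representative of $b$, and apply Lemma~\ref{Llim} to Scheme~B. Along a further subsequence, $\omega_N-\omega$ converges weakly-$*$ to a form $S_0$ with measure coefficients. Since $\omega$ is closed, so is $S_0$, and $HS_0=h-H\omega$. Put
\[
m_0:=(HZ,h-H\omega).
\]

\emph{Step 1: $|S_0|(M)\le m_0$.} By \eqref{alg}, \eqref{G} and Lemma~\ref{Lpair},
\[
\int w_N=\int w_N^{-1}+(Z_N,h)\to\int w^{-1}+(HZ,h),\qquad \int w=\int w^{-1}+(HZ,H\omega).
\]
So $\int w_N\to\int w+m_0$. The functions $w_N-|\omega_N-\omega|$ lie between $-w$ and $w$ and converge a.e.\ to $w$. Dominated convergence gives $\|\omega_N-\omega\|_{L^1}\to m_0$, and the claim follows.

\emph{Step 2: forms of least total variation.} Let $S$ be any closed form with measure coefficients in the class $b-[\omega]$. By Lemma~\ref{Lpair},
\[
m_0\le\int\langle S^{\rm ac},Z\rangle+|S^{\rm s}|(M)\le|S|(M).
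\]
As $|Z|<1$ a.e., the second inequality is strict unless $S^{\rm ac}=0$. In view of Step~1, the least total variation in $b-[\omega]$ equals $m_0$. It is attained, and only by singular measures.

\emph{Step 3: minimizers of $\A$.} Let $T$ be closed with $[T]=b$. We use \eqref{CS} for the pair $(Z,T^{\rm ac})$ and then Lemma~\ref{Lpair}:
\begin{equation}\label{chain}
\A(T)\ge\int\big(w^{-1}+\langle Z,T^{\rm ac}\rangle\big)+|T^{\rm s}|(M)\ge\int w^{-1}+(HZ,h)=\int w+m_0 .
\end{equation}
By Step~2, equality holds if $T=\omega+S$ and $S$ has least total variation in $b-[\omega]$. Conversely, equality forces $T^{\rm ac}=\omega$ by \eqref{CS}. Then $T^{\rm s}=T-\omega$ is closed, belongs to $b-[\omega]$ and has total variation $m_0$. This proves everything except (iii).

\emph{Step 4: proof of (iii).} Suppose that $b$ contains a weak solution $\tilde\omega$. The two inequalities in \eqref{chain}, written for $\tilde w$ and $\tilde Z$, show that $\A(T)\ge\A(\tilde\omega)$ for all competitors $T$. Hence $\tilde\omega=\omega$ and $b=[\omega]$. The converse is (i). Finally, if $\|[*Z]\|<1$, choose a coclosed $Y$ with $HY=HZ$ and $\|Y\|_{L^\infty}<1$. Lemma~\ref{Lpair} gives
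\[
m_0=(HS_0,HY)\le\|Y\|_{L^\infty}\,m_0 .
\]
So $m_0=0$, $S_0=0$ and $b=[\omega]$. \qed

\section{Higher integrability of the flux}\label{S6}

We now prove Theorem~\ref{T1}(ii). Let $Y$ and $\omega$ be as in Subsection~\ref{Sex}, and put $\theta:=\|Y\|_{L^\infty}$. By uniqueness, $\omega$ does not depend on $Y$, so $\theta$ may be taken arbitrarily close to $\|a\|$. Lemma~\ref{Llim} gives $F\in W^{1,2}$, and Fatou's lemma in Scheme~A gives the $L^1$ bound. To get more, we derive a differential inequality for
\[
m(L):=\int(w-L)_+ .
\]
This function is Lipschitz, and $m'(L)=-\vol\{w>L\}$ at admissible levels.

\emph{Step 1: a localized weighted estimate.} For admissible $L<L'$ put
\[
\tau:=\min(w,L')-\min(w,L),\qquad \eta:=\tau Z .
\]
Here $\tau$ is a nondecreasing Lipschitz function of $|Z|^2$. Hence $\eta\in W^{1,2}$ and
\[
\langle\nabla Z,\nabla\eta\rangle=\tau|\nabla Z|^2+\tfrac12\big\langle\nabla\tau,\nabla|Z|^2\big\rangle\ge0 .
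\]
By \eqref{trunc},
\begin{equation}\label{deta}
d\eta=\big(L'\one_{\{w>L'\}}-L\one_{\{w>L\}}\big)\,dZ .
\end{equation}
We apply \eqref{W} to $Z$ and $\eta$. Since $\delta Z=0$ and $0\le\tau\le(w-L)_+$, we get
\[
L\int_{\{w>L\}}|dZ|^2\le Km(L)+L'\int_{\{w>L'\}}|dZ|^2 .
\]
The last term tends to zero as $L'\to\infty$, by \eqref{estlim}. Consequently,
\begin{equation}\label{loc}
L\int_{\{w>L\}}|dZ|^2\le Km(L).
\end{equation}

\emph{Step 2: use of $\theta<1$.} The form $Z-Y$ is coclosed and has no harmonic part. So $Z-Y=\delta A$, where $A:=dG(Z-Y)$ and $G$ is the Green operator of $\Delta$. Since $|Z-Y|\le2$, the elliptic $L^q$ estimates with $q>n$ give $A\in W^{1,q}$ and $\|A\|_{L^\infty}\le C_1$, with $C_1$ depending only on $M$. We let $L'\to\infty$ in the identity $(\eta,Z-Y)=(d\eta,A)$. By \eqref{deta} and $w|dZ|\in L^1$,
\[
\int(w-L)_+\langle Z,Z-Y\rangle=-L\int_{\{w>L\}}\langle dZ,A\rangle .
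\]
If $L^2\ge2/(1-\theta)$, then $\langle Z,Z-Y\rangle\ge1-w^{-2}-\theta\ge(1-\theta)/2$ on $\{w>L\}$. The Cauchy--Schwarz inequality and \eqref{loc} now yield
\[
\frac{1-\theta}{2}\,m(L)\le C_1\big(Km(L)\big)^{1/2}\big(-Lm'(L)\big)^{1/2}.
\]
Thus $\kappa\,m(L)\le-Lm'(L)$ for a.e.\ large $L$, where $\kappa:=(1-\theta)^2/(4KC_1^2)$. It follows that $m(L)=O(L^{-\kappa})$. For $p>1$, Fubini's theorem gives
\[
\int w^p=p(p-1)\int_0^\infty L^{p-2}m(L)\,dL,
\]
and this is finite if $p<1+\kappa$. Letting $\theta\to\|a\|$ proves Theorem~\ref{T1}(ii) with $c=1/(4KC_1^2)$. \qed

\section{Solutions with unbounded flux}\label{S7}

This section proves Theorem~\ref{T2}. Put $\ell:=n-k-1\ge2$. It suffices to treat $k=2$ in dimension $\ell+3$. Indeed, one then takes the product with a flat torus $\T^{k-2}$ and multiplies all forms by its volume form. This preserves \eqref{BI} and the lengths of $F$ and $D$, and it does not increase the norm of the class.

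\subsection{A group action with a singular invariant volume}
The group $\Gamma:=SL_2(\Z)$ acts on
\[
P_0:=(\T^2\setminus\{0\})\times S^{\ell-1},\qquad \T^2=\R^2/\Z^2,
\]
linearly on the first factor and trivially on the second. It preserves the product volume form $\mu$. Write the points near the puncture as $(re,y)$ with $0<r<1/2$, $e\in S^1$ and $y\in S^{\ell-1}$. We glue $S^1\times\{\zeta\in\R^\ell:|\zeta|<1/4\}$ to $P_0$ by the map
\[
(re,y)\mapsto(e,\zeta),\qquad \zeta=r^2y .
\]
The result is a closed connected manifold $P=P_0\cup\Lambda$ of dimension $\ell+1$, where $\Lambda=S^1\times\{0\}$. Near $\Lambda$, an element $\gamma\in\Gamma$ acts by
\[
(e,\zeta)\mapsto\big(\gamma e/|\gamma e|,\ |\gamma e|^2\zeta\big).
\]
So the action extends to a smooth action on $P$ that preserves $\Lambda$. Let $\vartheta$ be the angle of $e$. Since $r\,dr=\frac12\,d|\zeta|$,
\begin{equation}\label{mu}
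\mu=\pm\tfrac12|\zeta|^{1-\ell}\,d\vartheta\wedge d\zeta_1\wedge\dots\wedge d\zeta_\ell\qquad\text{near }\Lambda,
\end{equation}
with a constant sign. Hence $\mu$ defines a $\Gamma$-invariant orientation of $P$, and $\mu\in L^p(P)$ if and only if $p<\ell/(\ell-1)$.

Let $\gamma_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\gamma_2=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.

\begin{lemma}\label{Lnomeasure}
The only finite signed measure on $\Lambda$ that is invariant under $\gamma_1$ and $\gamma_2$ is zero.
\end{lemma}

\begin{proof}
The total variation of such a measure is invariant as well. On each of the two arcs of $S^1\setminus\{(\pm1,0)\}$, the map $\gamma_1$ is the translation by $1$ in the coordinate $\cot\vartheta$. A finite invariant measure is therefore concentrated on $\{(\pm1,0)\}$. Using $\gamma_2$, it is also concentrated on $\{(0,\pm1)\}$.
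\end{proof}

\subsection{The manifold, the metric and the solution}
Let $B$ be a closed oriented surface of genus two, with a metric $g_B$, area form $\sigma$ and universal cover $\tilde B$. The group $\pi_1(B)$ maps onto the free group of rank two, and we send the free generators to $\gamma_1$ and $\gamma_2$. The diagonal action defines a flat bundle
\[
\pi:\ M:=(\tilde B\times P)/\pi_1(B)\longrightarrow B .
\]
Here $M$ is closed, connected and oriented, of dimension $\ell+3$. It contains the closed $3$-manifold $\Sigma:=(\tilde B\times\Lambda)/\pi_1(B)$. The tangent bundle of $M$ splits into a horizontal part, tangent to $\tilde B$, and a vertical part, tangent to $P$.

The form $\mu$ descends to an $L^1$ form on $M$, denoted by the same letter. It is closed in the sense of distributions. Indeed, on $P$ it is an $L^1$ limit of smooth forms of top degree, and the pullbacks of these to $\tilde B\times P$ are closed.

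Fix a smooth metric $g_V$ on the vertical bundle, with volume form $\Omega$. We extend both so that they vanish on horizontal vectors. Off $\Sigma$ we have $\mu=\rho\,\Omega$ with $\rho>0$ smooth. By \eqref{mu}, the function $q:=\rho^{-2}$ is, locally near $\Sigma$, the product of $|\zeta|^{2\ell-2}$ and a smooth positive function. So $q$ extends to a smooth function on $M$ with zero set $\Sigma$. For $\lambda\ge1$ define
\[
g_\lambda:=(1+\lambda q)^{1/2}\,\pi^*g_B+\lambda\,g_V,\qquad F:=\pi^*\sigma .
\]
Then $g_\lambda$ is a smooth metric, and $F$ is smooth and closed. With respect to $g_\lambda$,
\[
|F|=(1+\lambda q)^{-1/2},\qquad |D|=(\lambda q)^{-1/2}=\lambda^{-1/2}\rho,\qquad
*D=|D|\,\lambda^{(\ell+1)/2}\,\Omega=\lambda^{\ell/2}\mu .
\]
Thus $F$ is a weak solution of \eqref{BI} for every $\lambda$. It has $|F|=1$ exactly on $\Sigma$, and $D\notin L^{\ell/(\ell-1)}$. By Lemma~\ref{Luniq}, the class $a:=[F]$ contains no classical solution.

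\subsection{The norm of the class}
Let $\xi$ be the horizontal bivector field with $F(\xi)=1$.

\begin{lemma}\label{Ldense}
The restrictions to $\Sigma$ of the functions $d\alpha(\xi)$, where $\alpha$ is a smooth $1$-form on $M$, are dense in $C(\Sigma)$.
\end{lemma}

\begin{proof}
Let $\nu$ be a finite signed measure on $\Sigma$ that annihilates these functions. By the Hahn--Banach theorem, it is enough to show that $\nu=0$. Take a small disc $U\subset B$ with coordinates in which $\sigma=dx_1\wedge dx_2$, and a flat trivialization $U\times P$. We test with $\alpha=\psi\,dx_2$ and $\alpha=\psi\,dx_1$, where $\psi\in C_c^\infty(U\times P)$. This gives $\partial_{x_1}\nu=\partial_{x_2}\nu=0$ on $U\times\Lambda$, so there $\nu$ is the product of $\sigma$ and a finite measure on $\Lambda$. Since $\tilde B$ is connected, the lift of $\nu$ to $\tilde B\times\Lambda$ equals $\sigma\otimes\nu_0$ for a single measure $\nu_0$. The lift is invariant under $\pi_1(B)$, so $\nu_0$ is invariant under $\gamma_1$ and $\gamma_2$. By Lemma~\ref{Lnomeasure}, $\nu_0=0$.
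\end{proof}

Given $\varepsilon>0$, Lemma~\ref{Ldense} provides $\alpha$ such that $F':=F-d\alpha$ satisfies $|F'(\xi)|<\varepsilon/2$ on $\Sigma$, and hence on an open neighbourhood of $\Sigma$. Outside this neighbourhood, $q$ is bounded below by a positive constant. Every component of $F'$ other than $F'(\xi)F$ has a vertical factor. Therefore
\[
|F'|_{g_\lambda}\le(1+\lambda q)^{-1/2}|F'(\xi)|+C\lambda^{-1/2},
\]
with $C$ independent of $\lambda$. For large $\lambda$, the right-hand side is at most $3\varepsilon/4$ on $M$. So $\|a\|<\varepsilon$ for the metric $g_\lambda$, and Theorem~\ref{T2} is proved. \qed

\section{Entire solutions}\label{S8}

We turn to Theorem~\ref{T4}.

\subsection{The scalar degrees}
If $k=1$, then $F=dv$, and the graph of $v$ is an entire spacelike maximal hypersurface in Minkowski space. Such a $v$ is affine in every dimension \cite{Ca70,CY}. If $k=n-1$, then $\omega=du$, and $u$ solves the minimal surface equation on $\R^n$. All such $u$ are affine for $n\le7$ \cite{Si}, and non-affine ones exist for every $n\ge8$ \cite{BDG}.

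\subsection{Reduction to a planar system}
Let $2\le k\le n-2$, so that $2\le j\le n-2$. For a map $u=(u_1,u_2)$ depending only on $(x_1,x_2)$, put
\[
\omega:=(du_1\wedge dx_3+du_2\wedge dx_4)\wedge\chi,
\]
where $\chi:=dx_5\wedge\dots\wedge dx_{j+2}$, and $\chi:=1$ if $j=2$. Then $d\omega=0$, $|\omega|^2=|\nabla u_1|^2+|\nabla u_2|^2$, and
\[
\delta(\omega/w)=-\big(\di(\nabla u_1/w)\,dx_3+\di(\nabla u_2/w)\,dx_4\big)\wedge\chi .
\]
It is therefore enough to find a non-affine real-analytic $u:\R^2\to\R^2=\mathbb C$, with polynomially bounded gradient, such that $\di(\nabla u/w)=0$. For $u=f(r)e^{2i\vartheta}$ in polar coordinates, with $f$ real, this equation reads
\begin{equation}\label{ode}
\Big(\frac{rf'}{w}\Big)'=\frac{4f}{rw},\qquad w=\sqrt{1+f'^2+4f^2/r^2}.
\end{equation}

Suppose that $\alpha(r)\in(-\pi/2,\pi/2)$ and $\beta(r)\in\R$ solve
\begin{equation}\label{sys}
r\alpha'=2\tanh\beta-\tan\alpha,\qquad r\beta'=2\tan\alpha-\tanh\beta,
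\end{equation}
and put $f:=\frac r2\sinh\beta$. The second equation gives $f'=\cosh\beta\tan\alpha$. Hence $w=\cosh\beta/\cos\alpha$ and $f'/w=\sin\alpha$. The first equation then gives
\[
(r\sin\alpha)'=2\cos\alpha\tanh\beta=\frac{4f}{rw},
\]
which is \eqref{ode}.

\subsection{A global solution of the reduced system}
\emph{Step 1: near the origin.} For $x=(\alpha,\beta)$, system \eqref{sys} has the form
\[
rx'=Qx+R(x),\qquad Q=\begin{pmatrix}-1&2\\2&-1\end{pmatrix},
\]
where $R$ is holomorphic near $0$, odd, and of order $O(|x|^3)$. The symmetric matrix $Q$ has the eigenvalue $1$, with eigenvector $(1,1)$, and the eigenvalue $-3$. So $\|s^{-Q}\|\le1/s$ for $0<s\le1$.

Consider the odd holomorphic maps $x:\{r\in\mathbb C:|r|<r_0\}\to\mathbb C^2$ that are real on the real axis and satisfy $\|x\|_*:=\sup|x(r)|/|r|\le2$. On this complete metric space define
\[
(\Phi x)(r):=r\,(1,1)+\int_0^1 s^{-Q}R\big(x(sr)\big)\,\frac{ds}{s}.
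\]
Since $R$ vanishes to third order, $\|\Phi x\|_*\le\sqrt2+Cr_0^2$ and $\|\Phi x-\Phi y\|_*\le Cr_0^2\|x-y\|_*$. For small $r_0$, the map $\Phi$ thus has a fixed point. By variation of constants, it solves \eqref{sys} on $(0,r_0)$.

The function $\beta$ is odd and analytic, with $\beta'(0)=1$. Writing $z=x_1+ix_2$, we obtain $u=z^2\varphi(|z|^2)$ with $\varphi$ analytic and $\varphi(0)=1/2$. So $u$ is real-analytic at the origin and is not affine.

\emph{Step 2: continuation.} Where $\tan\alpha=2$, we have $r\alpha'=2\tanh\beta-2<0$. Where $\tan\alpha=-2$, we have $r\alpha'>0$. The inequality $|\tan\alpha|<2$ therefore persists, and with it $|r\beta'|\le5$. Consequently, the solution exists and is analytic for all $r>0$, and
\[
w\le\sqrt5\cosh\beta\le C(1+r)^5 .
\]
The resulting $u$ solves $\di(\nabla u/w)=0$ away from the origin, and at the origin by continuity. This proves Theorem~\ref{T4}. \qed

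\section{Generalization to other saturating laws}\label{S9}

Existence and uniqueness require only that the field be a radial, strictly monotone and bounded function of the flux. No condition on the rate of saturation is needed.

\begin{thm}\label{T5}
Let $\phi\in C^2([0,\infty))$ be such that $\phi'$ is strictly increasing, $\phi'(0)=0$, and $\phi'(s)\to1$ as $s\to\infty$. Let $1\le k\le n-1$ and $a\in H^k(M;\R)$ with $\|a\|<1$. Then there is exactly one coclosed $k$-form $D\in L^1$ for which $F:=\phi'(|D|)D/|D|$, taken to be zero where $D=0$, is closed and belongs to $a$.
\end{thm}

\begin{proof}
Write $D=*\omega$, $s=|\omega|$, $e=\omega/|\omega|$ and $Z=\phi'(s)e$. The map $\omega\mapsto Z$ is of class $C^1$ and strictly monotone, so uniqueness follows as in Lemma~\ref{Luniq}.

Choose $Y$ as in Subsection~\ref{Sex}, and let $\omega_N$ minimize $\int\phi(|\omega|)-(Y,\omega)$ over $\mathcal H+E_N$. Since $\phi(s)/s\to1>\|Y\|_{L^\infty}$, these minimizers exist and are bounded in $L^1$. As before, $Z_N\perp E_N$ and $HZ_N=HY$. Testing with $\Delta\omega_N$ gives
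\begin{equation}\label{gen}
\int_{\{s_N>0\}}\Big(\phi''(s_N)|\nabla s_N|^2+s_N\phi'(s_N)|\nabla e_N|^2\Big)\le K\int s_N\le C .
\end{equation}

The function $\psi(s):=\int_0^s\min(\phi'',1)$ is bounded and strictly increasing. It satisfies $\psi'^2\le\phi''$ and $\psi(s)^2\le s\phi'(s)$. By \eqref{gen}, the $C^1$ forms $\psi(s_N)e_N$ are bounded in $W^{1,2}$, so a subsequence converges a.e. By Fatou's lemma the limit of $s_N$ is integrable, and hence $\omega_N\to\omega\in L^1$ a.e. Dominated convergence gives $\delta Z=0$ and $HZ=HY$.

Finally, let $L\ge1$. As in \eqref{truncN},
\[
d\big(\min(s_N,L)e_N\big)=L\one_{\{s_N>L\}}\,de_N .
\]
On $\{s_N>L\}$ we have $L\le s_N\phi'(s_N)/\phi'(1)$. By \eqref{gen}, the $L^1$ norm of the right-hand side is therefore at most $C(L\vol\{s_N>L\})^{1/2}$. Letting $N\to\infty$, we find for every smooth $(j+1)$-form $\eta$ that
\[
\big|\big(\min(s,L)e,\delta\eta\big)\big|\le C\,\|\eta\|_{L^\infty}\big(L\vol\{s\ge L\}\big)^{1/2}.
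\]
Since $s\in L^1$, the right-hand side tends to zero as $L\to\infty$. Thus $d\omega=0$.
\end{proof}

\end{document}
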